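\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*),font=\normalfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Lin}{\mathscr{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\col}[1]{\langle #1\rangle}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PInj}{PInj}
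\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Fix}{Fix}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Dagger categories of contractions]{Dagger categories of contractions\\[2ex]\scriptsize Axioms for Hilbert spaces and isometries\\ without biproducts or tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M40, 46M15, 46L05, 18C35, 81P10}

\begin{abstract}
We show that the linear structure of Hilbert spaces can be derived from orthogonality. Consider a dilatory dagger category whose subobjects have orthocomplements and whose isometries have directed colimits, subject to a size condition. It splits into two factors. In the first, the swap on \(X\oplus X\) never fixes a nonzero subobject. The second is the category of contractions of a real C*-category with direct sums and split projections, and every such C*-category occurs. Addition, the real numbers and the norm are all constructed. With a simple generator, this characterises the category of Hilbert spaces and isometries, and it characterises the category of Hilbert spaces and contractions without any assumed monoidal structure. If there is a simple generator and the covering law holds, then the only models are partial injections of free group actions and contractions of real, complex or quaternionic Hilbert spaces.
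\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert spaces are defined using addition, a field of scalars and a norm. A series of categorical characterisations has shown that the scalars and the norm need not be assumed.
\begin{itemize}
\item Heunen and Kornell~\cite{HK} characterise bounded linear maps among dagger monoidal categories with biproducts. Lack and Tobin~\cite{LT} and Paseka and Vetterlein~\cite{PV} remove the tensor product and keep the biproducts.
\item Heunen, Kornell and van der Schaaf~\cite{HKS} characterise contractions by eleven axioms on a dagger category with two monoidal structures. Di Meglio and Heunen~\cite{DH24} do the same in finite dimensions.
\item Di Meglio~\cite{DiM} and Di Meglio and Heunen~\cite{DH25} develop the theory without a simple generator, again starting from biproducts.
\end{itemize}
All of these assume direct sums, and assume that a morphism into a direct sum is determined by its components. This is most of the way to assuming addition. The projections of a direct sum are not isometries, so the assumption is not available for the category of Hilbert spaces and \emph{isometries}. To our knowledge, that category has not been characterised. Our goal is to characterise it, and in doing so to explain where addition comes from.

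Di Meglio, Heunen, Lemay, Perrone and Stein~\cite{DHLPS} provide the right setting. They prove that a \emph{dilatory} dagger category, in which every morphism has a universal dilation, amounts to its category of isometries together with a notion of independence. Their four running examples are multivalued surjections, partial injections, stochastic maps and contractions. Only the last is linear. Which properties of independence account for this?

We isolate two. The first is that every subobject has an \emph{orthocomplement}: a largest subobject independent of it, which together with it generates the whole object. This fails in probability. If \(x\) and \(y\) are independent fair bits, then \(y\) and \(x+y\) are each independent of \(x\), yet together they determine it. We call a dilatory dagger category \emph{orthocomplete} if it has orthocomplements and its isometries have directed colimits, subject to a size condition (Definition~\ref{d:ortho}). The second property concerns the independent coproduct \(X\oplus X\) and its swap \(\sigma\).
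\begin{enumerate}
\item[(S)] \emph{Superposition.} If \(X\neq0\), then \(\sigma m=m\) for some nonzero isometry \(m\) into \(X\oplus X\).
\end{enumerate}
This fails for sets, where \(X\oplus X\) is a disjoint union.

Our main result (Theorem~\ref{t:main}) is that these properties force linearity.
\begin{quote}
\emph{The orthocomplete dagger categories satisfying \textup{(S)} are exactly the categories of contractions of real C*-categories with direct sums and split projections. Every orthocomplete dagger category is the product of such a category and one in which the swap fixes no nonzero subobject.}
\end{quote}
Adding a simple generator characterises real, complex and quaternionic Hilbert spaces, with either contractions (Theorem~\ref{t:hilb}) or isometries (Corollary~\ref{c:isom}) as morphisms. There are five axioms, none of which follows from the others. If (S) is replaced by the covering law of quantum logic, then exactly one further family of models appears, namely partial injections between free actions of a group (Theorem~\ref{t:dichotomy}). We also find that a C*-category of the above kind is determined by its isometries as an ordinary category, with no dagger or other structure (Theorem~\ref{t:rigid}).

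The proof has three steps. In Section~\ref{s:ortho} we show that fixed subobjects are equalisers in the whole dagger category. The argument adapts a standard one from stability theory, which recovers a canonical base from a Morley sequence (see~\cite{Pil}, and~\cite{LRV} for stable independence in categories). In Section~\ref{s:super} the projection onto the fixed subobject of the swap yields a natural endomorphism \(e\) of the identity functor. Inverting \(e\) produces an additive category, in which \(e\) turns out to be \(\tfrac12\). Inverting scalars is the method of~\cite{HKS}. There the scalars come from the tensor product, and faithfulness of the localisation comes from further axioms. Here faithfulness is the last thing to be proved, by way of reflections and a Haar decomposition. In Section~\ref{s:equiv} we construct the norm. This step is close to~\cite{DH25}, and we include the proofs to keep the article self-contained. Sol\`er's theorem is not used. Section~\ref{s:simple} treats simple generators.

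We do not classify the factor without superpositions in general. In particular, we leave open whether the covering law can be omitted from Theorem~\ref{t:dichotomy}.

\section{Orthocomplete dagger categories}\label{s:ortho}

This section states the first three axioms and develops their consequences for subobjects. All categories are locally small, and all families and diagrams are small.

\subsection{The axioms}

A morphism \(a\) in a dagger category \(\D\) is an \emph{isometry} if \(a\dg a=1\), and is \emph{unitary} if also \(aa\dg=1\). Write \(\Isom(\D)\) for the wide subcategory of isometries. A \emph{codilation} of \(r\colon X\to Y\) is a pair of isometries \(i\colon X\to Z\) and \(p\colon Y\to Z\) with \(p\dg i=r\). It is a \emph{codilator} if every codilation of \(r\) has the form \((ki,kp)\) for a unique isometry \(k\). The category is \emph{dilatory} if every morphism has a codilator~\cite{DiM,DHLPS}.

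By a \emph{subobject} of \(X\) we always mean an isometry \(a\colon A\to X\), up to a unitary change of domain. We denote it by \(a\) or by \(A\), and put \(P_A=aa\dg\). A morphism \(f\) factors through \(A\) exactly when \(P_Af=f\). Subobjects are ordered by factorisation, and they form a set because \(P_A\) determines \(A\). The subobjects of \(A\) are identified with the subobjects of \(X\) below \(A\). Given a zero object, morphisms \(f\) and \(g\) with a common codomain are \emph{orthogonal}, written \(f\perp g\), if \(f\dg g=0\).

\begin{definition}\label{d:ortho}
A dagger category \(\D\) is \emph{orthocomplete} if
\begin{enumerate}[label=(O\arabic*)]
\item it has a zero object and is dilatory;
\item for each subobject \(A\) of an object \(X\), there is a largest subobject \(A^\perp\) orthogonal to \(A\), and no proper subobject of \(X\) contains both \(A\) and \(A^\perp\); and
\item \(\Isom(\D)\) has directed colimits, and all of its objects are presentable.
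\end{enumerate}
\end{definition}

Here \(X\) is \emph{presentable} if, for some regular cardinal \(\kappa\), every isometry from \(X\) to a \(\kappa\)-directed colimit factors through a leg of the colimit. All objects of an accessible category are presentable~\cite{AR}.

\begin{example}\label{x:pinj}
For a group \(\Gamma\), let \(\PInj^\Gamma\) be the dagger category of free right \(\Gamma\)-sets and equivariant injections defined on invariant subsets. Its isometries are the total injections. The codilator of \(r\colon X\to Y\) glues \(X\) to \(Y\) along \(r\). Orthocomplements are set complements, and directed colimits are unions. Hence \(\PInj^\Gamma\) is orthocomplete.
\end{example}

\begin{example}
For \(\F\in\{\mathbb R,\mathbb C,\mathbb H\}\), let \(\Hilb^\F\) be the dagger category of Hilbert spaces over \(\F\) and bounded linear maps. Its wide subcategory \(\Hilb^\F_{\leq1}\) of contractions is orthocomplete. This is a special case of Proposition~\ref{p:converse}.
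\end{example}

For the rest of this section, \(\D\) is orthocomplete.

\subsection{Joins and orthogonal sums}

\begin{lemma}\label{l:joins}
\leavevmode
\begin{enumerate}
\item If \(a\) and \(b\) are isometries with \(a\dg b=1\), then \(a=b\).
\item The subobjects of \(X\) form a complete lattice. A codilation with apex \(X\) is a codilator if and only if its legs have join \(X\). A cocone with apex \(X\) on a directed diagram in \(\Isom(\D)\) is a colimit if and only if its legs have join \(X\).
\item Two parallel isometries that agree on each member of a family of subobjects agree on its join.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \((i,p)\) be a codilator of \(1\). The codilation \((1,1)\) gives an isometry \(k\) with \(ki=kp\), so \(i=p\). In (i), the codilation \((b,a)\) factors through \((i,p)\), so \(a=b\).

Let \(a\) and \(b\) be subobjects of \(X\), and let \(k\) be the comparison isometry from the codilator of \(b\dg a\). If a subobject \(m\) contains \(a\) and \(b\), then \((m\dg a,m\dg b)\) is also a codilation of \(b\dg a\). By uniqueness of comparisons, \(k\) factors through \(m\). Hence \(k=a\vee b\). If isometries \(u\) and \(v\) agree on \(a\) and \(b\), then \(uk=vk\), again by uniqueness. The same two arguments apply to the comparison isometry from a directed colimit. Every join is a directed join of finite joins, and an isometry is unitary exactly when it represents the largest subobject. This proves (ii) and (iii).
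\end{proof}

By (iii), parallel isometries \(a\) and \(b\) agree on a largest subobject \(\Eq(a,b)\). For a unitary endomorphism \(u\), put \(\Fix(u)=\Eq(u,1)\).

A subobject \(C\) is orthogonal to \(A\) exactly when \(A\leq C^\perp\). Hence
\begin{equation}\label{e:perp}
C\perp A_i\text{ for all }i\quad\implies\quad C\perp\textstyle\bigvee_iA_i.
\end{equation}
For \(A\leq B\), write \(B\ominus A\) for the orthocomplement of \(A\) in \(B\). Call subobjects \(A\) and \(B\) of \(X\) \emph{complementary} if \(A\perp B\) and \(A\vee B=X\). In that case \(A^\perp\ominus B\) is orthogonal to \(X\) by \eqref{e:perp}, so it is zero and \(B=A^\perp\). In particular \(A^{\perp\perp}=A\), so orthocomplementation exchanges joins and meets.

An \emph{orthogonal sum} of a family \((X_i)\) is an object \(X\) with pairwise orthogonal isometries \(\iota_i\colon X_i\to X\) whose join is \(X\). We write \(X=\bigoplus_iX_i\) and \(\pi_i=\iota_i\dg\).

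\begin{lemma}\label{l:sums}
Every family has an orthogonal sum. For pairwise orthogonal isometries \(a_i\colon X_i\to Z\), there is a unique isometry \(k\colon\bigoplus_iX_i\to Z\) with \(k\iota_i=a_i\) for all \(i\).
\end{lemma}

\begin{proof}
For two objects, take the codilator of the zero morphism. For finitely many, iterate using \eqref{e:perp}. In general, take the directed colimit of the finite sums. The result has the stated universal property. Its comparison isometry to any other orthogonal sum contains every summand, and so is unitary.
\end{proof}

The \emph{swap} \(\sigma\) on \(X\oplus X\) is the unitary that exchanges \(\iota_1\) and \(\iota_2\).

\begin{lemma}\label{l:commute}
If \(A\), \(B\) and \(C\) are pairwise orthogonal subobjects of \(X\), then
\[P_{A\vee B}\,P_{A\vee C}=P_A.\]
\end{lemma}

\begin{proof}
Let \(s\colon A\oplus B\to X\) and \(t\colon A\oplus C\to X\) be the induced isometries. It suffices to show that \(s\dg t=\iota_1\pi_1\). Let \((t',s')\) be a codilator of \(\iota_1\pi_1\colon A\oplus C\to A\oplus B\), with apex \(Z\). Then \((s'\iota_1)\dg t'\iota_1=1\), so \(s'\iota_1=t'\iota_1\). Also \((s'\iota_2)\dg t'\iota_2=0\). Hence \(s'\iota_1\), \(s'\iota_2\) and \(t'\iota_2\) exhibit \(Z\) as an orthogonal sum of \(A\), \(B\) and \(C\). The induced isometry \(k\colon Z\to X\) satisfies \(ks'=s\) and \(kt'=t\), so \(s\dg t=s'^\dagger t'=\iota_1\pi_1\).
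\end{proof}

\subsection{Kernels and functors}

We now pass from isometries to arbitrary morphisms. The next lemma makes \(\D\) a dagger kernel category in the sense of~\cite{HJ}.

\begin{lemma}\label{l:kernels}
\leavevmode
\begin{enumerate}
\item A morphism is orthogonal to a subobject \(A\) if and only if it factors through \(A^\perp\).
\item A morphism orthogonal to each member of a family of subobjects is orthogonal to its join. A morphism that factors through each member factors through its meet.
\item Every morphism has an isometric kernel, and \(g\dg g=0\) implies \(g=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Write \(f\colon T\to X\) as \(p\dg i\), and regard \(X\) as a subobject of the apex \(Z\) via \(p\). A subobject \(A\) of \(X\) is orthogonal to \(f\) exactly when it is orthogonal to \(i\). In that case \(i\leq(X\ominus A)\vee(Z\ominus X)\), so Lemma~\ref{l:commute} gives \(pf=P_Xi=P_{X\ominus A}\,i\). This proves the nontrivial direction of (i). The first half of (ii) follows from \eqref{e:perp}, and the second half follows on taking orthocomplements.

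By (i) and (ii), \(fg=0\) if and only if \(ig\) factors through \(i\wedge p^\perp\). Viewed as a subobject of \(T\), this meet is therefore a kernel of \(f\). If \(g\dg g=0\) and \(k=\ker g\dg\), then \(g=kk\dg g=k(g\dg k)\dg=0\).
\end{proof}

Call \(f\) \emph{dense} if \(\ker f\dg=0\). Equivalently, \(gf=0\) implies \(g=0\). Equivalently again, \(f\) factors through no proper subobject. We do not yet know that dense morphisms are epic.

\begin{lemma}\label{l:extend}
Let \(\D'\) also be orthocomplete. A functor \(\Phi\colon\Isom(\D)\to\Isom(\D')\) that preserves complementary pairs extends uniquely to a dagger functor \(\D\to\D'\). If \(\Phi\) is an equivalence that also reflects complementary pairs, then its extension is a dagger equivalence.
\end{lemma}

\begin{proof}
The extension must send \(p\dg i\) to \((\Phi p)\dg\Phi i\). This is well defined because all codilations factor through the codilator, and it preserves identities and daggers.

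Consider a composite \((q\dg j)(p\dg i)\). Write \(p\) and \(j\) as the injections of \(Y\) into \(Y\oplus B\) and \(Y\oplus C\). Let \(z\) and \(z'\) be the inclusions of these two objects into \(Y\oplus B\oplus C\). Lemma~\ref{l:commute} gives \(z'^\dagger z=jp\dg\), so \((zi,z'q)\) is a codilation of the composite. The functor \(\Phi\) preserves orthogonality, since an isometry orthogonal to \(a\) factors through \(a^\perp\). Hence Lemma~\ref{l:commute} also gives \((\Phi z')\dg\Phi z=\Phi j\,(\Phi p)\dg\). The extension therefore preserves composition.

For the last claim, extend a pseudo-inverse of \(\Phi\) as well. The unit and counit are unitary and natural in isometries. They are therefore natural in the adjoints of isometries, and so in all morphisms.
\end{proof}

\begin{corollary}\label{c:oplus}
Orthogonal sum extends to a dagger functor \(\oplus\colon\D\times\D\to\D\), and \(\iota_1\), \(\iota_2\), \(\pi_1\), \(\pi_2\) and \(\sigma\) are natural.
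\end{corollary}

\begin{proof}
On isometries, \(\oplus\) is a functor by Lemma~\ref{l:sums}, and it preserves complementary pairs. Apply Lemma~\ref{l:extend}. For isometries \(a\) and \(b\), Lemma~\ref{l:commute} gives \(P_{a\oplus b}P_{\iota_1}=P_{\iota_1a}\), and so \((a\oplus b)\dg\iota_1=\iota_1a\dg\). Thus \(\iota_1\) is natural in isometries and their adjoints, hence in all morphisms. The same holds for \(\iota_2\), and taking adjoints handles \(\pi_1\) and \(\pi_2\). The swap is unitary and natural in isometries, so it is natural.
\end{proof}

\subsection{Equalisers of isometries}

By construction, \(\Eq(a,b)\) is an equaliser in \(\Isom(\D)\). We show that it is also an equaliser in \(\D\). This is the only use that we make of presentability.

\begin{proposition}\label{p:eq}
Let \(a,b\colon Y\to Z\) be isometries. If \(f\colon T\to Y\) satisfies \(af=bf\), then \(f\) factors through \(\Eq(a,b)\).
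\end{proposition}

\begin{proof}
Write the codilator of \(f\) as \((t,\iota_1)\) with apex \(Y\oplus W\), so that \(\pi_1t=f\). The pairs \(((a\oplus1)t,\iota_1)\) and \(((b\oplus1)t,\iota_1)\) are codilations of \(af=bf\) with apex \(Z\oplus W\). In each case the join of the legs contains \(\iota_1\) and \(\iota_2\), so both are codilators. The comparison between them fixes \(\iota_1\), and so has the form \(1\oplus w\) for an isometry \(w\). Thus
\[(a\oplus w)t=(b\oplus1)t.\]

Choose a regular cardinal \(\kappa\) witnessing that \(Y\) is presentable. Let
\[E=Y\oplus\bigoplus_{\alpha<\kappa}W_\alpha,\]
where each \(W_\alpha\) is a copy of \(W\), and let \(y\colon Y\to E\) be the injection. Let \(t_\alpha\colon T\to E\) be the copy of \(t\) in \(Y\vee W_\alpha\), and put
\[M_\alpha=\bigvee_{\beta<\alpha}t_\beta,\qquad M=\bigvee_{\beta<\kappa}t_\beta.\]
The isometries \(a\oplus\bigoplus_\alpha w\) and \(b\oplus\bigoplus_\alpha1\) agree on every \(t_\alpha\), and therefore on \(M\). It follows that \(a\) and \(b\) agree on \(M\wedge Y\). By Lemma~\ref{l:kernels}(ii), it remains to show that \(yf\) factors through \(M\).

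The chain \((M_\alpha\vee M^\perp)_{\alpha<\kappa}\) has join \(E\), so it has colimit \(E\). Hence \(Y\leq M_\alpha\vee M^\perp\) for some \(\alpha<\kappa\). Put \(V=Y\vee M_\alpha\). We compute \(P_Vt_\alpha\) in two ways using Lemma~\ref{l:commute}. First, \(V\leq M_\alpha\vee M^\perp\) and \(t_\alpha\leq M_\alpha\vee(M\ominus M_\alpha)\), so
\[P_Vt_\alpha=P_VP_{M_\alpha}t_\alpha=P_{M_\alpha}t_\alpha.\]
Second, \(V\leq Y\vee\bigvee_{\beta<\alpha}W_\beta\) and \(t_\alpha\leq Y\vee W_\alpha\), so
\[P_Vt_\alpha=P_VP_Yt_\alpha=P_Yt_\alpha=yf.\]
Hence \(yf\) factors through \(M_\alpha\).
\end{proof}

\section{Superposition}\label{s:super}

This section constructs addition. Section~\ref{s:split} splits off the part of an orthocomplete dagger category that satisfies (S). Section~\ref{s:add} maps that part to an additive category, and Section~\ref{s:faithful} identifies it with the contractions of that category.

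\subsection{The splitting}\label{s:split}

Let \(\D\) be orthocomplete. For each object \(X\), put
\[\Delta_X=\Fix(\sigma)\leq X\oplus X,\qquad Q_X=P_{\Delta_X},\qquad e_X=\pi_1Q_X\iota_1.\]
Axiom (S) says that \(\Delta_X\neq0\) whenever \(X\neq0\). As \(\sigma Q_X=Q_X=Q_X\sigma\), all four entries \(\pi_jQ_X\iota_k\) are equal to \(e_X\). Clearly \(e_X\dg=e_X\).

\begin{lemma}\label{l:e}
For all \(f\colon X\to Y\), we have \((f\oplus f)Q_X=Q_Y(f\oplus f)\) and \(fe_X=e_Yf\). Also \(e_X=0\) if and only if \(\Delta_X=0\).
\end{lemma}

\begin{proof}
The morphism \((f\oplus f)Q_X\) is fixed by \(\sigma\). By Proposition~\ref{p:eq},
\[Q_Y(f\oplus f)Q_X=(f\oplus f)Q_X.\]
Applying this to \(f\dg\) and taking adjoints gives \(Q_Y(f\oplus f)Q_X=Q_Y(f\oplus f)\). The first equation follows, and the second is its top left entry.

If \(e_X=(Q_X\iota_1)\dg Q_X\iota_1\) is zero, then \(Q_X\iota_1=0\), and so \(Q_X\iota_2=0\). Then \(\Delta_X\) is orthogonal to \(X\oplus X\), so it is zero. The converse is clear.
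\end{proof}

We drop the subscript from \(e\) when it is not needed.

\begin{proposition}\label{p:split}
There is a dagger equivalence \(\D\simeq\D_0\times\D_1\), where \(\D_0\) and \(\D_1\) are orthocomplete, \(\Delta_X=0\) for all \(X\) in \(\D_0\), and \(\D_1\) satisfies \textup{(S)}. If \(\D\) itself satisfies \textup{(S)}, then every \(e_X\) is dense.
\end{proposition}

\begin{proof}
Put \(X_0=\ker e_X\) and \(X_1=X_0^\perp\). By Lemma~\ref{l:e}, a subobject \(A\) of \(X\) lies below \(X_0\) exactly when \(\Delta_A=0\). In particular, (S) implies that \(X_0=0\), which is the last claim.

Let \(\D_k\) be the full subcategory of objects with \(X=X_k\). Then every subobject of \(X_k\) belongs to \(\D_k\), and \(\D_1\) satisfies (S). If \(f\) goes from an object of \(\D_0\) to an object of \(\D_1\), then \(ef=fe=0\), and so \(f=0\). Taking adjoints, morphisms in the other direction also vanish. Hence every isometry \(X\to Y\) maps \(X_k\) into \(Y_k\), and has the form \(a_0\oplus a_1\). Using codilations, every morphism has the form \(f_0\oplus f_1\), and the \(f_k\) are unique by Corollary~\ref{c:oplus}. Thus \(\oplus\colon\D_0\times\D_1\to\D\) is a dagger equivalence. Each \(\D_k\) is closed under subobjects and their joins. By Lemma~\ref{l:joins}(ii), it inherits (O1) to (O3).
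\end{proof}

\subsection{Addition}\label{s:add}

For the rest of this section, \(\D\) is orthocomplete and satisfies (S). Let \(\Lin\) be the dagger category obtained by inverting \(e\). It has the same objects as \(\D\). Its morphisms are fractions \(f/e^n\) with \(f\) in \(\D\), where
\[f/e^n=g/e^m\iff fe^{m+k}=ge^{n+k}\text{ for some }k\geq0.\]
Composition and dagger are well defined because \(e\) is natural and self-adjoint. Let \(J\colon\D\to\Lin\) send \(f\) to \(f/e^0\).

\begin{lemma}\label{l:J}
The functor \(J\) reflects zero morphisms and is faithful on isometries. An isometric kernel of \(f\) in \(\D\) is a kernel of \(f/e^n\) in \(\Lin\). A morphism in \(\Lin\) into an orthogonal sum is zero if all of its components are zero.
\end{lemma}

\begin{proof}
All powers of \(e\) are dense, so \(Jf=0\) implies \(f=0\). The last two claims now follow from Lemma~\ref{l:kernels}. If \(a\) and \(b\) are isometries with \(ae^k=be^k\), then the dense morphism \(e^k\) factors through \(\Eq(a,b)\) by Proposition~\ref{p:eq}. Hence \(a=b\).
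\end{proof}

The next lemma supplies the property of direct sums that the earlier characterisations assume.

\begin{lemma}\label{l:components}
If \(x,y\colon T\to A\oplus B\) in \(\D\) satisfy \(\pi_1x=\pi_1y\) and \(\pi_2x=\pi_2y\), then \(xe=ye\).
\end{lemma}

\begin{proof}
Put \(Z=A\oplus B\) and \(z=(x\oplus y)Q_T\colon T\oplus T\to Z\oplus Z\). The complementary isometries \(\iota_1\oplus\iota_1\) and \(\iota_2\oplus\iota_2\) exhibit \(Z\oplus Z\) as an orthogonal sum of
\[\Delta_A,\qquad\Delta_A^\perp,\qquad\Delta_B,\qquad\Delta_B^\perp.\]
By hypothesis and Lemma~\ref{l:e},
\[(\pi_1\oplus\pi_1)z=(\pi_1x\oplus\pi_1x)Q_T=Q_A(\pi_1x\oplus\pi_1x).\]
Hence \(z\perp\Delta_A^\perp\), and similarly \(z\perp\Delta_B^\perp\). By Lemma~\ref{l:kernels}, \(z\) factors through \(\Delta_A\vee\Delta_B\). The swap on \(Z\oplus Z\) fixes this subobject, so \(\sigma z=z\). Therefore \(xe=\pi_1z\iota_1=\pi_2z\iota_1=ye\).
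\end{proof}

A \emph{pre-Hilbert \(*\)-category}~\cite{DiM} is an additive dagger category with isometric kernels, in which finite biproducts can be chosen so that \(\pi_k=\iota_k\dg\). In such a category we write \(\col{f,g}\) for a column and \([f\ \,g]\) for a row.

\begin{proposition}\label{p:additive}
The dagger category \(\Lin\) is a pre-Hilbert \(*\)-category. Its biproducts are the finite orthogonal sums of \(\D\), and \(e+e=1\).
\end{proposition}

\begin{proof}
Given \(f/e^n\colon T\to A\) and \(g/e^n\colon T\to B\), the morphism
\[(f\oplus g)Q_T\iota_1/e^{n+1}\]
has these two components. It is the only such morphism by Lemma~\ref{l:components}. So \(A\oplus B\) is a product in \(\Lin\), and by taking adjoints it is a biproduct. Hence \(\Lin\) is enriched in commutative monoids, the dagger is additive, and \(P_A+P_{A^\perp}=1\) for every subobject \(A\).

The top left entry of \(Q_X^2=Q_X\) reads \(e^2+e^2=e\), so \(e+e=1\). The top right entry of \(Q_X+P_{\Delta_X^\perp}=1\) reads \(e+\pi_1P_{\Delta_X^\perp}\iota_2=0\). So \(e\) has an additive inverse, and therefore so does \(1\). Kernels exist by Lemma~\ref{l:J}.
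\end{proof}

We need some elementary facts about pre-Hilbert \(*\)-categories (compare~\cite{DiM}). Part (iii) is a form of Douglas' lemma~\cite{Dou}.

\begin{lemma}\label{l:prehilb}
The following hold in a pre-Hilbert \(*\)-category.
\begin{enumerate}
\item Every morphism is an epimorphism followed by an isometry, and \(g\dg g=0\) implies \(g=0\). Every self-adjoint idempotent \(p\) equals \(mm\dg\), where \(m=\ker(1-p)\).
\item Every morphism of the form \(1+g\dg g\) is invertible. Hence the hom-sets are rational vector spaces.
\item If \(a\) is epic and \(a\dg a=b\dg b\), then \(b=ua\) for a unique isometry \(u\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let \(k=\ker f\dg\) and \(m=\ker k\dg\). Then \(f=mm\dg f\). If \(gm\dg f=0\), then \(mg\dg\) factors through \(k\) and is orthogonal to \(k\), so \(g=0\). Hence \(m\dg f\) is epic. The second claim is proved as in Lemma~\ref{l:kernels}. For the third, \(pm=m\) and \(mm\dg p=p\), so \(mm\dg=pmm\dg=(mm\dg p)\dg=p\).

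For (ii), the column \(\col{1,g}\) is a kernel of \([g\ \,{-1}]\). It is therefore \(mk\) with \(m\) isometric and \(k\) invertible, and \(1+g\dg g=k\dg k\). Taking \(g=\col{1,\dots,1}\) shows that positive integers are invertible.

For (iii), write \(\col{a,b}=\col{g,h}k\) with \(\col{g,h}\) isometric and \(k\) epic. Cancelling \(k\) and \(k\dg\) from \(a\dg a=b\dg b\) gives \(g\dg g=h\dg h\), so both equal \(\tfrac12\). Now \(2gg\dg g=g\), and \(g\) is epic because \(a=gk\) is. Hence \(2gg\dg=1\). The morphism \(u=2hg\dg\) satisfies \(u\dg u=1\) and \(ua=hk=b\). It is unique because \(a\) is epic.
\end{proof}

For self-adjoint endomorphisms, write \(a\leq b\) if \(b-a=g\dg g\) for some morphism \(g\). Using columns and Lemma~\ref{l:prehilb}, this is a partial order. It is compatible with addition, with positive rational multiples and with the maps \(a\mapsto f\dg af\). A \emph{contraction} is a morphism \(f\) with \(f\dg f\leq1\).

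\subsection{Faithfulness}\label{s:faithful}

At this point \(J\) might be neither faithful nor surjective onto the contractions. We do not even know that \(-1\) comes from \(\D\). We prove this first, using the pattern of the Haar basis of \(\ell^2(\N)\).

\begin{lemma}\label{l:sign}
For each object \(X\), there is an isometry \(\nu\colon X\to X\) in \(\D\) with \(J\nu=-1\).
\end{lemma}

\begin{proof}
We begin with two observations.

First, let \(u\) be a unitary in \(\D\) with \(u^2=1\) and \(\Fix(u)=0\). Then \(Ju=-1\). Indeed, write \(1+Ju=f/e^n\). This is fixed by \(Ju\), so \(ufe^k=fe^k\) for some \(k\). Proposition~\ref{p:eq} gives \(fe^k=0\).

Second, let \(E=\bigoplus_{n\in\N}X\), and let \(c\colon C\to E\) be a morphism in \(\Lin\) whose components are all equal to \(c_0\). Then \(c=0\). Indeed, let \(s\) be the isometry with \(s\iota_n=\iota_{n+1}\). Comparing components gives \(s\dg c=c\). Since \(1=\iota_0\pi_0+ss\dg\), we get \(c\dg c=c_0\dg c_0+c\dg c\). So \(c_0=0\), and then \(c=0\).

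For \(k\in\N\), let \(\tau_k\) be the unitary on \(E\) that permutes the summands by flipping the \(k\)th binary digit of the index. These are commuting involutions. Put
\[B_k=\bigwedge_{j<k}\Fix(\tau_j),\qquad C_k=B_k\ominus B_{k+1},\]
so that \(B_0=E\). The unitary \(\tau_k\) maps each \(\Fix(\tau_j)\) onto itself, so it restricts to an involution \(\nu_k\) of \(C_k\). Now \(\Fix(\nu_k)\leq C_k\wedge B_{k+1}=0\), so \(J\nu_k=-1\) by the first observation.

The \(C_k\) are pairwise orthogonal. Let \(c\) be the orthocomplement of their join. By induction, \(c\leq B_k\) for all \(k\), so \(c\) is fixed by every \(\tau_k\). The digit flips generate a transitive group of permutations of \(\N\), so all components of \(c\) are equal. By the second observation, \(c=0\). Hence \(E=\bigoplus_kC_k\), and the isometry \(\nu'=\bigoplus_k\nu_k\) satisfies \(J\nu'=-1\). Since \(J\) reflects zero morphisms, \(\nu'\iota_0\) is orthogonal to \(\iota_0^\perp\). So \(\nu'\iota_0=\iota_0\nu\) for an isometry \(\nu\), and \(J\nu=-1\).
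\end{proof}

\begin{proposition}\label{p:contractions}
The functor \(J\) is faithful, and its image consists of exactly the contractions of \(\Lin\).
\end{proposition}

\begin{proof}
We first lift each isometry \(h\colon X\to Y\) of \(\Lin\) to an isometry of \(\D\). Put \(v=\col{1,h}\) and \(p=\tfrac12vv\dg\). Then \(p\) is a self-adjoint idempotent on \(X\oplus Y\). By Lemmas~\ref{l:J} and~\ref{l:prehilb}(i), \(p=mm\dg\) for an isometry \(m\) of \(\D\). Let \(R\) be the isometry of \(\D\) with \(Rm=m\) and \(Rm^\perp=m^\perp\nu\), where \(\nu\) is as in Lemma~\ref{l:sign}. Then \(JR=2p-1\), so
\[J(R\iota_1)=vv\dg\iota_1-\iota_1=\iota_2h.\]
Hence \(\pi_1R\iota_1=0\) in \(\D\). It follows that \(R\iota_1=\iota_2\hat h\) for an isometry \(\hat h\) of \(\D\), and \(J\hat h=h\).

Now suppose that \(Jx=Jy\). Let \((i,p)\) be a codilator of \(x\) and \((i',p')\) a codilation of \(y\). In \(\Lin\), the rows \(a=[i\ \,p]\) and \(b=[i'\ \,p']\) satisfy
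\[a\dg a=\begin{bmatrix}1&Jx\dg\\Jx&1\end{bmatrix}=b\dg b.\]
The row \(a\) is epic by Lemmas~\ref{l:kernels}(ii) and~\ref{l:J}, since \(i\vee p\) is the whole apex. So \(b=ua\) for an isometry \(u\) of \(\Lin\). Lift it to an isometry \(\hat u\) of \(\D\). As \(J\) is faithful on isometries, \(\hat ui=i'\) and \(\hat up=p'\) in \(\D\). Therefore \(y=p'^\dagger i'=p\dg i=x\).

Every morphism of \(\D\) has the form \(\pi_1t\) for an isometry \(t\) into a binary orthogonal sum, and so becomes a contraction in \(\Lin\). Conversely, if \(1-f\dg f=g\dg g\) in \(\Lin\), then the isometry \(\col{f,g}\) lifts to \(\D\). Hence so does \(f\).
\end{proof}

From now on we identify \(\D\) with the category of contractions of \(\Lin\). The two categories have the same isometries.

\section{The characterisation}\label{s:equiv}

We now describe the categories \(\Lin\) that arise in this way. Section~\ref{s:cstar} shows that complete C*-categories give models of the axioms, and Section~\ref{s:norm} shows that they give all of the models. Section~\ref{s:rigid} concerns equivalences between models.

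\subsection{Complete C*-categories}\label{s:cstar}

A \emph{real C*-category} (compare~\cite{GLR}) is a dagger category whose hom-sets are real Banach spaces, with bilinear composition and linear dagger, in which
\[\norm{gf}\leq\norm g\norm f,\qquad\norm{f\dg f}=\norm f^2,\]
and \(1+f\dg f\) is always invertible. Each endomorphism ring is then a real C*-algebra. It is thus isometrically \(*\)-isomorphic to a closed \(*\)-algebra of operators on a real Hilbert space~\cite{Goo}. We use the resulting order and functional calculus for self-adjoint elements.

\begin{definition}\label{d:complete}
An \emph{\(\ell^2\)-sum} of objects \((X_i)_{i\in I}\) in a real C*-category is an object \(X\) with pairwise orthogonal isometries \(\iota_i\colon X_i\to X\) that has the following property. For every \(T\), the map \(h\mapsto(\iota_i\dg h)_i\) is a bijection from the morphisms \(T\to X\) to the families \((h_i\colon T\to X_i)\) for which
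\[\sup_{F\subseteq I\text{ finite}}\Bigl\lVert\sum_{i\in F}h_i\dg h_i\Bigr\rVert\]
is finite, and this supremum equals \(\norm h^2\). A real C*-category \(\A\) is \emph{complete} if every family has an \(\ell^2\)-sum and every self-adjoint idempotent has the form \(mm\dg\) for an isometry \(m\). Write \(\A_{\leq1}\) for its wide subcategory of morphisms of norm at most one.
\end{definition}

These are the direct sums of Fritz and Westerbaan~\cite{FW}. Finite \(\ell^2\)-sums are biproducts. Viewing \(f\colon X\to Y\) as an endomorphism of \(X\oplus Y\) shows that \(f\dg f\) is positive. The C*-order therefore agrees with the order defined in Section~\ref{s:add}.

\begin{example}
Each \(\Hilb^\F\) is complete. By \cite[Thm.~5.1]{FW}, so is every W*-category with direct sums and split projections. This includes the unitary representations of a group and the normal representations of a von Neumann algebra.
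\end{example}

\begin{proposition}\label{p:converse}
If \(\A\) is a complete real C*-category, then \(\A_{\leq1}\) is orthocomplete and satisfies \textup{(S)}.
\end{proposition}

\begin{proof}
We first construct a kernel in \(\A\) of a contraction \(f\colon X\to Y\). Put \(a=f\dg f\) and \(c=(1-a)^{1/2}\). Since
\[\sum_{n<N}(fc^n)\dg(fc^n)=1-(1-a)^N,\]
there is a contraction \(h\colon X\to\bigoplus_{n\in\N}Y\) with components \(fc^n\). Then \(q=1-h\dg h\) satisfies \(0\leq q\leq(1-a)^N\) for all \(N\). Hence \(\norm{fqf\dg}\leq\norm{a(1-a)^N}\), which tends to zero, and so \(fq=0\). If \(fg=0\), then \(cg=g\) because \(1-c=(1+c)^{-1}a\). It follows that \(hg=0\) and \(qg=g\). Taking \(g=q\) shows that \(q\) is idempotent, and an isometry splitting \(q\) is a kernel of \(f\). So \(\A\) is a pre-Hilbert \(*\)-category.

For (O1), we follow the construction for Hilbert spaces in~\cite{DHLPS}. Let \(r\colon X\to Y\) be a contraction. By Lemma~\ref{l:prehilb}(i), there is an epimorphism \(g\colon X\to W\) with \(g\dg g=1-r\dg r\). Then \((\col{g,r},\iota_2)\) is a codilation of \(r\) with apex \(W\oplus Y\), and the row formed by its legs is epic. It is a codilator by Lemma~\ref{l:prehilb}(iii).

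For (O2), take \(A^\perp=\ker a\dg\) and note that \(P_A+P_{A^\perp}=1\). For (S), take the isometry \(\col{1,1}/\sqrt2\).

For (O3), first note that pairwise orthogonal isometries \(a_i\colon X_i\to Z\) induce a unique morphism \(k\) from the \(\ell^2\)-sum with \(k\iota_i=a_i\). It is isometric because \(\iota_j\dg k\dg k\iota_i=\iota_j\dg\iota_i\) for all \(i\) and \(j\). A category with colimits of well-ordered chains has all directed colimits~\cite[Cor.~1.7]{AR}. Given a chain of isometries \((X_\alpha)_{\alpha<\lambda}\), recursively let \(Y_\alpha\) be the orthocomplement of the induced isometry \(\bigoplus_{\beta<\alpha}Y_\beta\to X_\alpha\). Cocones of isometries on the chain correspond to pairwise orthogonal families of isometries out of the \(Y_\alpha\). So \(\bigoplus_{\alpha<\lambda}Y_\alpha\) is a colimit.

Finally, let \(\kappa\) be a regular cardinal larger than \(|\A(T,T)|\). Let \(t\colon T\to X\) be an isometry into a \(\kappa\)-directed colimit, and let \(P_j\) be the projections onto the legs. The increasing family \((t\dg P_jt)_j\) takes fewer than \(\kappa\) values, so it is constant from some index \(i\) onwards. For \(j\geq i\), the difference \(P_j-P_i\) is a projection, so
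\[P_j(1-P_i)t=(P_j-P_i)t=0.\]
Thus every leg factors through the kernel of \(t\dg(1-P_i)\). This kernel is therefore all of \(X\), and \(t=P_it\).
\end{proof}

\subsection{The norm}\label{s:norm}

Let \(\D\) be orthocomplete and satisfy (S), and let \(\Lin\) be as in Section~\ref{s:add}. The next lemma converts colimits into infinite sums. It is a version of the result of~\cite{DH25} that directed colimits of isometries yield \(\ell^2\)-products.

\begin{lemma}\label{l:summable}
Let \(h_i\colon T\to X_i\), for \(i\in I\), be morphisms in \(\Lin\) such that the finite sums \(a_F=\sum_{i\in F}h_i\dg h_i\) have an upper bound. Then there is a unique \(h\colon T\to\bigoplus_iX_i\) with components \(h_i\), and \(h\dg h\) is the least upper bound of the \(a_F\).
\end{lemma}

\begin{proof}
Let \(b\) be any upper bound. For each finite \(F\), choose an epimorphism \(r_F\colon T\to R_F\) with \(r_F\dg r_F=b-a_F\). Put
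\[Z_F=\bigoplus_{i\in F}X_i\oplus R_F,\qquad z_F=\col{(h_i)_{i\in F},r_F}\colon T\to Z_F.\]
Then \(z_F\dg z_F=b\). For \(F\subseteq F'\), Lemma~\ref{l:prehilb}(iii) gives an isometry from \(R_F\) to \(\bigoplus_{i\in F'\setminus F}X_i\oplus R_{F'}\) that sends \(r_F\) to \(\col{(h_i)_{i\in F'\setminus F},r_{F'}}\). So there is an isometry \(Z_F\to Z_{F'}\) that sends \(z_F\) to \(z_{F'}\) and preserves the injections of the \(X_i\). These conditions determine it because \(r_F\) is epic. We thus have a directed diagram of isometries.

Let \(Z\) be its colimit. The \(z_F\) induce a morphism \(z\colon T\to Z\) with \(z\dg z=b\), and the injections induce an isometry \(k\colon\bigoplus_iX_i\to Z\). Then \(h=k\dg z\) has components \(h_i\), and \(h\dg h\leq z\dg z=b\). By Lemma~\ref{l:J}, \(h\) is determined by its components, so it does not depend on \(b\). Lastly, \(a_F\leq h\dg h\) because \(\sum_{i\in F}\iota_i\pi_i\) is a self-adjoint idempotent.
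\end{proof}

For \(f\) in \(\Lin\), define
\[\norm f=\inf\{\lambda\in\mathbb Q_{>0}\mid f\dg f\leq\lambda^2\}.\]
This is the usual seminorm of an ordered \(*\)-ring (see, e.g.,~\cite{Cim}).

\begin{proposition}\label{p:norm}
With this norm, \(\Lin\) is a complete real C*-category, and \(\D=\Lin_{\leq1}\).
\end{proposition}

\begin{proof}
Throughout, \(\lambda\) is a positive rational. By Proposition~\ref{p:contractions}, \(f\dg f\leq\lambda^2\) if and only if \(f/\lambda\) is in \(\D\). Every morphism of \(\Lin\) has the form \(2^ng\) with \(g\) in \(\D\), so the norm is finite. Now \(\D\) is closed under composition and dagger. It is also closed under rational convex combinations, because
\[sf\dg f+tg\dg g-(sf+tg)\dg(sf+tg)=st(f-g)\dg(f-g)\]
when \(s+t=1\). Hence \(\norm{-}\) is a submultiplicative, dagger-invariant seminorm.

For self-adjoint \(a\), the identities
\begin{align*}
2\lambda(\lambda\mp a)&=(\lambda\mp a)^2+(\lambda^2-a^2),\\
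2\lambda(\lambda^2-a^2)&=(\lambda-a)(\lambda+a)(\lambda-a)+(\lambda+a)(\lambda-a)(\lambda+a)
\end{align*}
show that
\begin{equation}\label{e:order}
a^2\leq\lambda^2\iff-\lambda\leq a\leq\lambda.
\end{equation}
Taking \(a=f\dg f\) gives \(\norm{f\dg f}=\norm f^2\).

Every bounded increasing sequence of self-adjoint endomorphisms has a supremum: write its increments as \(h_n\dg h_n\) and apply Lemma~\ref{l:summable}. The supremum \(s\) of the sequence \((-2^{-n})\) satisfies \(2s=s\), so it is zero. Therefore, if \(a\leq b+2^{-n}\) for all \(n\), then \(a\leq b\). It follows that \(\norm f=0\) implies \(f=0\), and that \(\norm f\leq1\) exactly when \(f\) is in \(\D\).

For completeness of the norm, let \((a_n)\) be self-adjoint with \(\norm{a_{n+1}-a_n}<2^{-n}\). By \eqref{e:order}, the sequence \(a_n-2^{1-n}\) increases and the sequence \(a_n+2^{1-n}\) decreases. The supremum of the first lies between the two, so \((a_n)\) converges to it. A general Cauchy sequence \(f_n\colon X\to Y\) is a corner of the self-adjoint Cauchy sequence \(\iota_2f_n\pi_1+\iota_1f_n\dg\pi_2\) on \(X\oplus Y\), so it also converges.

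The hom-sets are thus complete normed rational vector spaces, and hence real Banach spaces. Composition and dagger are real linear by continuity. Lemma~\ref{l:prehilb} shows that \(1+f\dg f\) is invertible and that self-adjoint idempotents split. By Lemma~\ref{l:summable} and \eqref{e:order}, orthogonal sums are \(\ell^2\)-sums.
\end{proof}

Combining Propositions~\ref{p:split}, \ref{p:converse} and~\ref{p:norm} proves the main theorem.

\begin{theorem}\label{t:main}
A dagger category is orthocomplete and satisfies \textup{(S)} if and only if it is isomorphic to \(\A_{\leq1}\) for a complete real C*-category \(\A\).

Every orthocomplete dagger category is dagger equivalent to \(\D_0\times\A_{\leq1}\), where \(\A\) is a complete real C*-category and \(\D_0\) is an orthocomplete dagger category in which \(\Delta_X=0\) for all \(X\).
\end{theorem}

The conclusion of Proposition~\ref{p:eq} is immediate if \(\D\) has isometric equalisers, as is assumed in~\cite{HK,HKS}. That assumption may therefore replace presentability in the theorem.

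\subsection{Equivalences}\label{s:rigid}

The C*-category in Theorem~\ref{t:main} can be recovered without knowing the dagger or the orthogonality relation.

\begin{theorem}\label{t:rigid}
Let \(\A\) and \(\B\) be complete real C*-categories. Every equivalence of ordinary categories \(\Phi\colon\Isom(\A)\to\Isom(\B)\) extends uniquely to a real-linear dagger equivalence \(\A\to\B\).
\end{theorem}

\begin{proof}
In a category of isometries, \(0\) is initial and \(\Fix(u)\) is an equaliser. If \(u^2=1\), then \(1+u\) factors through \(\Fix(u)\). So \(-1\) is the only automorphism \(u\) with \(u^2=1\) and \(\Fix(u)=0\), and hence \(\Phi(-1)=-1\).

Isometries \(a\) and \(b\) are orthogonal if and only if some automorphism \(u\) satisfies \(ua=a\) and \(ub=b\circ(-1)\). Indeed, such a \(u\) gives \(a\dg b=-a\dg b\), and conversely we may take \(u=2aa\dg-1\). So \(\Phi\) preserves and reflects orthogonality, and hence complementary pairs.

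By Lemma~\ref{l:extend}, \(\Phi\) extends to a dagger equivalence \(\A_{\leq1}\to\B_{\leq1}\). This preserves orthogonal sums, swaps and fixed subobjects, so it preserves \(e=\tfrac12\). Inverting \(e\) gives a dagger equivalence \(\A\to\B\). It preserves biproducts, so it is additive. It preserves contractions, so it is continuous and hence real linear. It is unique because every morphism is a real multiple of \(p\dg i\) for isometries \(p\) and \(i\).
\end{proof}

\section{Hilbert spaces and partial injections}\label{s:simple}

We return to the two examples of Section~\ref{s:ortho}. An object is \emph{simple} if it has exactly two subobjects. Both examples satisfy the following axioms, the second of which is the covering law of quantum logic~\cite{Pir}.
\begin{enumerate}
\item[(G)] Some simple object \(K\) admits an isometry into every nonzero object.
\item[(V)] If \(A\) and \(B\) are subobjects of \(X\) and \(B\) is simple, then \((A\vee B)\ominus A\) is simple or zero.
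\end{enumerate}
In an orthocomplete dagger category satisfying (G), a maximal orthogonal family of isometries \(K\to X\) has zero orthocomplement. So every object is an orthogonal sum of copies of \(K\). Also, (S) holds as soon as \(\Delta_K\neq0\).

\subsection{Hilbert spaces}

\begin{theorem}\label{t:hilb}
A dagger category is dagger equivalent to \(\Hilb^\F_{\leq1}\) for some \(\F\in\{\mathbb R,\mathbb C,\mathbb H\}\) if and only if it satisfies \textup{(O1)}, \textup{(O2)}, \textup{(O3)}, \textup{(S)} and \textup{(G)}. The three cases occur according as the group of unitaries of \(K\) is finite, infinite abelian, or non-abelian.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{p:converse}. For sufficiency, Theorem~\ref{t:main} lets us write the category as \(\A_{\leq1}\). Put \(\F=\A(K,K)\).

Every element of \(\F\) has kernel \(0\) or \(K\), so \(\F\) has no zero divisors. By functional calculus, each self-adjoint element has a one-point spectrum, and so is a real scalar. If \(a\neq0\), then \(a\dg a\) and \(aa\dg\) are nonzero real scalars, so \(a\) is invertible. By the real Gelfand--Mazur theorem, \(\F\) is \(\mathbb R\), \(\mathbb C\) or \(\mathbb H\). If \(j^2=-1\), then \(j\dg=\lambda-j\) for a real \(\lambda\), and \((j\dg)^2=-1\) forces \(\lambda=0\). So the dagger is conjugation.

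Give the right \(\F\)-module \(HX=\A(K,X)\) the inner product \(x\dg y\). Writing \(X=\bigoplus_{i\in I}K\), Definition~\ref{d:complete} identifies \(HX\) with \(\ell^2(I,\F)\), with orthonormal basis \((\iota_i)\). Thus \(H\) is a dagger functor \(\A\to\Hilb^\F\), and every Hilbert space is unitarily isomorphic to some \(HX\). It is faithful because the \(\iota_i\) are jointly epic.

For fullness, let \(L\colon HX\to HY\) be bounded and linear. For finite \(F\subseteq I\), let \(t_F\colon\bigoplus_{i\in F}K\to Y\) be the row with entries \(L\iota_i\). Then \(t_F\dg t_F\) is the Gram matrix of these vectors. The C*-norm on a matrix algebra over \(\F\) is the operator norm, so
\[\Bigl\lVert\sum_{i\in F}(L\iota_i)(L\iota_i)\dg\Bigr\rVert=\norm{t_F\dg t_F}\leq\norm L^2.\]
Hence there is a morphism \(t\colon X\to Y\) whose adjoint has components \((L\iota_i)\dg\). The bounded maps \(Ht\) and \(L\) agree on an orthonormal basis, so they are equal.

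So \(H\) is a dagger equivalence. It preserves and reflects the condition \(f\dg f\leq1\), and so restricts to contractions. The unitaries of \(K\) are the unit sphere of \(\F\), which gives the last claim.
\end{proof}

To express this in terms of isometries alone, we use the dual of the main theorem of~\cite{DHLPS}. It states that \(\Isom\) is an equivalence from dilatory dagger categories to \emph{mono-coregular co-independence categories}. A commutative square \(fu=gv\) of isometries is co-independent when \(g\dg f=vu\dg\), and the inverse equivalence forms the category of corelations. In keeping with our size convention, we require that category to be locally small.

If \(\Isom(\D)\) has an initial object \(0\), then \(0\) is a zero object of \(\D\). Indeed, each morphism \(p\dg i\colon0\to X\) equals the unique isometry \(z\colon0\to X\), because \(i=pz\). Two isometries are then orthogonal exactly when they form a co-independent square with corner \(0\), and \(X\oplus X\) is the co-independent coproduct. So (O2), (O3), (S) and (G) are statements about the co-independence category \(\Isom(\D)\).

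\begin{corollary}\label{c:isom}
A category \(\C\) is equivalent to the category of real, complex or quaternionic Hilbert spaces and linear isometries if and only if it has an initial object and admits a mono-coregular co-independence structure satisfying \textup{(O2)}, \textup{(O3)}, \textup{(S)} and \textup{(G)}. There is at most one such structure on \(\C\).
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:hilb} to the category of corelations in \(\C\). Given two such structures, the identity functor of \(\C\) extends to a dagger equivalence by Theorem~\ref{t:rigid}. It therefore preserves and reflects co-independent squares.
\end{proof}

\begin{example}
None of the five axioms in Theorem~\ref{t:hilb} follows from the other four.
\begin{itemize}
\item Hilbert spaces and all bounded maps fail only (O1).
\item Vector spaces over a field, with isomorphisms between subspaces as morphisms, fail only (O2). Here codilators are pushouts of injections.
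\item Finite-dimensional Hilbert spaces and contractions fail only (O3).
\item Sets and partial injections fail only (S).
\item The product \(\Hilb^{\mathbb R}_{\leq1}\times\Hilb^{\mathbb R}_{\leq1}\) fails only (G).
\end{itemize}
\end{example}

\subsection{The dichotomy}

Under the covering law, superposition can fail in only one way.

\begin{theorem}\label{t:dichotomy}
A dagger category is orthocomplete and satisfies \textup{(G)} and \textup{(V)} if and only if it is dagger equivalent either to \(\PInj^\Gamma\) for a group \(\Gamma\), or to \(\Hilb^\F_{\leq1}\) for some \(\F\in\{\mathbb R,\mathbb C,\mathbb H\}\).
\end{theorem}

\begin{proof}
The listed categories satisfy the axioms. Conversely, let \(\D\) satisfy them. If \(\Delta_K\neq0\), then Theorem~\ref{t:hilb} applies. So assume that \(\Delta_K=0\).

We claim that every nonzero \(r\colon K\to K\) is unitary. Suppose not. As \(K\) is simple, \(r\) is not an isometry. Write its codilator as \((t,\iota_1)\) with apex \(K\oplus W\). Then \(W\neq0\). By (V), \(W\) is simple, so by (G) we may take \(W=K\).

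Let \(E=K_0\oplus K_1\oplus K_2\) be a sum of three copies of \(K\). For \(k=1,2\), let \(t_k\) be the copy of \(t\) in \(K_0\vee K_k\). Let \(\tau\) be the unitary that fixes \(K_0\) and swaps \(K_1\) with \(K_2\). It exchanges \(t_1\) and \(t_2\). Since \(\Fix(\tau)\ominus K_0\) is a copy of \(\Delta_K\), we have \(\Fix(\tau)=K_0\).

Let \(z\colon Z\to E\) be the orthocomplement of \(t_1\vee t_2\). Then \(\tau z=zs\) for a unitary involution \(s\) of \(Z\). The morphism \(f=z\dg\iota_0\) satisfies
\[sf=(\tau z)\dg\iota_0=f.\]
It is dense, because a subobject of \(Z\) orthogonal to \(f\) is orthogonal to \(K_0\vee t_1\vee t_2=E\). By Proposition~\ref{p:eq}, \(s=1\), so \(Z\leq\Fix(\tau)=K_0\). But \(Z\perp t_1\), whereas the simple subobject \(K_0\) is not orthogonal to \(t_1\) because \(r\neq0\). Hence \(Z=0\), that is, \(t_1\vee t_2=E\).

By (V), \(t_1^\perp\) is now simple or zero. However, it contains the orthogonal subobjects \(K_2\) and \((K_0\vee K_1)\ominus t_1\). The second is nonzero because \(t_1\) is simple and \(K_0\vee K_1\) is not. This contradiction proves the claim.

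Let \(\Gamma\) be the group of unitaries of \(K\), and let \(UX\) be the set of isometries \(K\to X\). Then \(\Gamma\) acts freely on \(UX\). If \(x,y\in UX\) are not orthogonal, then \(g=x\dg y\) lies in \(\Gamma\) by the claim, and \(y=xg\) by Lemma~\ref{l:joins}(i). So distinct orbits are orthogonal, and \(X\) is the orthogonal sum of one representative from each orbit. By Lemma~\ref{l:sums}, \(U\) is an equivalence from \(\Isom(\D)\) to \(\Isom(\PInj^\Gamma)\). It preserves and reflects complementary pairs, so it extends to a dagger equivalence by Lemma~\ref{l:extend}.
\end{proof}

\end{document}
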